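\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Mult}{\operatorname{Multinomial}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Phat}{\hat P}
\newcommand{\Lhat}{\hat L}
\newcommand{\rhohat}{\hat\rho}
\newcommand{\cut}{\infty\to1}
\newcommand{\ind}{\mathbb{I}}

\title{A Universal Bootstrap for Lipschitz Network Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
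\maketitle

\begin{abstract}
Bootstrap theory for a single observed network has been developed one family of statistics at a time, chiefly for subgraph counts. Levin and Levina showed how to resample whole networks consistently in the graph matching distance, but left open whether network statistics then have the right distribution at the $\sqrt n$ scale. We solve the bootstrap problem at this scale for all statistics that are Lipschitz in that distance. The model may be any graphon with a square-integrable degree function, and the average degree may diverge arbitrarily slowly. We introduce a polynomial-time bootstrap that resamples the sizes of estimated vertex classes and otherwise leaves the network unchanged. It estimates the sampling distribution of a Lipschitz statistic, consistently under local alternatives, whenever any method can, including methods that see the latent positions. This happens exactly when the statistic is asymptotically linear. The same scheme gives asymptotically valid confidence intervals for every Lipschitz statistic, with no limit law assumed. By contrast, resampling all of the vertices can fail for an asymptotically normal Lipschitz statistic, already in a three-dimensional random dot product graph.
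\end{abstract}

\section{Introduction}\label{sec:intro}

A network is usually observed once, and the variability of anything computed from it must be judged from that one observation. For independent data, the bootstrap does this with little regard to the form of the statistic. For networks, the available guarantees are far more specific. The best understood case is that of subgraph counts, for which there are subsampling and resampling schemes \citep{BB15,GS22}, higher-order corrections \citep{LLS20b,ZX22} and methods for degenerate limits \citep{CDB26}.

Less is known about other statistics. The network jackknife is conservative in general and is known to be consistent for counts \citep{LLS20a}. Subsampling is valid for any statistic with a common limit law at the full and the subsampled size \citep{LS23}, but that limit has to be established separately, as it has been for eigenvalues of low-rank models and for degree distributions \citep{LS23,LL26}. For modularity, \citet{JLMSS26} prove convergence along graph sequences with a graphon limit, which does not determine its fluctuations. When the edge probabilities are treated as fixed, networks generated from a fitted model can be biased by many standard deviations \citep{SL24}.

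Our starting point is the work of \citet{LL19}. Under the random dot product graph, they resample estimated latent positions and generate a new network from them. They prove that the result is close to an independent copy of the data in a Wasserstein metric built on the graph matching distance, the fraction of vertex pairs on which two optimally aligned graphs disagree. They point out that this does not yield distributional limits at the $\sqrt n$ scale. They ask how such limits might be obtained without designing a new distance for each statistic.

We answer this question for the class of statistics that their distance singles out: those that change by a bounded amount when one edge is added or removed. There are three main results.
\begin{enumerate}
\item A single bootstrap for whole networks is consistent for every statistic in the class whose sampling distribution can be estimated at all. These are exactly the asymptotically linear statistics (Theorem~\ref{thm:main}).
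\item For every statistic in the class, linear or not, the same scheme gives an asymptotically valid confidence interval for the mean. In the linear case its length can be made arbitrarily close to that of the normal interval with known variance (Theorem~\ref{thm:ci}).
\item Neither the bootstrap of \citet{LL19} nor the empirical graphon bootstrap of \citet{GS22} has the first property (Theorem~\ref{thm:fail}).
\end{enumerate}
The first two results need no smoothness, low rank or boundedness of the graphon, and no rate of growth of the degree. To our knowledge, they are the first guarantees for a network bootstrap whose only hypothesis on the statistic can be checked by changing one edge.

\subsection{Lipschitz statistics and class counts}

Divide the latent space into $K$ classes, within each of which vertices have similar connection probabilities. Exchanging a latent position for another from the same class alters only a small fraction of the edges at that vertex. By the Efron--Stein inequality \citep{ES81}, a Lipschitz statistic therefore has little variance once the class sizes are fixed. Up to a small error, it is a function of $K$ multinomial counts (Theorem~\ref{thm:structure}).

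This reduces the problem to a Gaussian shift experiment, in which distributions can be estimated only for affine functions. Obstructions of this kind are familiar for independent data \citep{vdV91,Beran97,HP12}, and our proof of necessity adapts the characteristic function argument of \citet{HP12}. \citet{AS20} give related positive and negative results for smooth functions of independent observations.

\subsection{Bootstrap samples by rewiring}

The class counts fluctuate by about $\sqrt n$. To reproduce their fluctuations, we need only delete about $\sqrt n$ vertices and add as many new ones. The new vertices must be drawn from estimated edge probabilities, which may converge arbitrarily slowly. However, the estimation error now affects $\sqrt n$ vertices instead of $n$, and so it is negligible \emph{whatever its rate}. The rest of the replicate consists of real data. This is the difference from methods that regenerate the whole network from a fitted model, such as the histogram bootstrap of \citet{GS22}.

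Section~\ref{sec:prelim} describes the model and the estimation problem. Section~\ref{sec:lip} gives examples and the reduction to class counts. Section~\ref{sec:boot} presents the bootstrap and the main results, and Section~\ref{sec:disc} discusses what remains open. Proofs are in the appendices.

\section{Background and Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify a simple graph on $[n]=\{1,\dots,n\}$ with its adjacency matrix and write $\deg(v)$ for the degree of $v$. For vectors and matrices, $\|\cdot\|_1$ is the sum of the absolute values of the entries. We set $\|M\|_{\cut}=\max x^TMy$, over $x,y\in\{\pm1\}^n$, and $\|M\|_G=\max\sum_{i,j}M_{ij}\langle u_i,w_j\rangle$, over unit vectors $u_i,w_j$. Grothendieck's inequality gives $\|M\|_{\cut}\le\|M\|_G\le2\|M\|_{\cut}$. The Wasserstein $1$-distance between laws on $\mathbb R$ is $d_1$. Constants $c,C>0$ do not depend on $n$ and may change between occurrences.

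\subsection{The Sparse Graphon Model}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,\infty)$. For a function $U$ on the square, put
\[
\|U\|=\Big(\int_0^1\Big(\int_0^1|U(x,y)|\,dy\Big)^2dx\Big)^{1/2}.
\]
Let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$. Given these latent positions, the entries $A_{ij}$, $i<j$, of the observed network are independent Bernoulli variables with means $P_{ij}=\rho_nW_n(X_i,X_j)$. We set $P_{ii}=0$.

\begin{assumption}\label{as:model}
The graphons $W_n$ satisfy $\rho_nW_n\le1$ and $\|W_n-W\|\to0$, where $W$ is a graphon with $\iint W=1$ and $\|W\|<\infty$. Moreover, $n\rho_n\to\infty$.
\end{assumption}

This assumption is in force throughout, and we abbreviate $\rho_n$ to $\rho$. It includes the usual choice $W_n=W\wedge\rho^{-1}$ \citep{BC09}. It therefore covers block models, random dot product graphs, and any fixed link function on a standard latent space, dense or sparse. The condition $\|W\|<\infty$ says that the degree function $D(x)=\int W(x,y)\,dy$ is square-integrable. Some such condition is needed even for the number of edges to have $\sqrt n$-scale fluctuations.

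We compare latent positions by the neighborhood distance \citep{Lovasz12},
\[
r(x,x')=\int_0^1|W(x,y)-W(x',y)|\,dy\le D(x)+D(x').
\]
The functions $D_n$ and $r_n$ are defined in the same way from $W_n$.

\subsection{Sampling Distributions}

For graphs $A,B$ on $n$ vertices, let $\delta(A,B)$ be the smallest number of vertex pairs on which they differ, over all relabelings of $B$. This is $\binom n2$ times the graph matching distance of \citet{LL19}.

\begin{definition}
A \emph{Lipschitz statistic} is a sequence $f=f_n$ of real functions of graphs on $n$ vertices such that $|f(A)-f(B)|\le\delta(A,B)$.
\end{definition}

Any other Lipschitz constant can be removed by rescaling. No relation is assumed between the functions at different $n$. We will see that $f(A)$ fluctuates on a scale no larger than $s_n=n^{3/2}\rho$. This is the $\sqrt n$ scale for the normalized statistic $f/(n^2\rho)$. Our target is the law $L_n$ of
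\[
Y_n=\frac{f(A)-\E f(A)}{s_n}.
\]

An ``estimator'' that ignores the data and reports $L_n$ is consistent at one model. To exclude this, we ask for consistency under perturbations too small to be reliably detected. For bounded $h$ with $\int h=0$, let $\Prob_{n,h}$ be the model in which the latent positions have density $1+h/\sqrt n$. Let $L_{n,h}$ be the law of $(f(A)-\E_{n,h}f(A))/s_n$ under this model.

\begin{definition}
A possibly randomized estimator $\tilde L_n$ is \emph{locally consistent} if $d_1(\tilde L_n,L_{n,h})\to0$ in $\Prob_{n,h}$-probability for every such $h$, including $h=0$.
\end{definition}

For $\psi\in L^2[0,1]$ with $\int\psi=0$, write $Z_n(\psi)=n^{-1/2}\sum_{i\le n}\psi(X_i)$.

\begin{definition}
The statistic $f$ is \emph{asymptotically linear} if every subsequence has a further subsequence along which, for some such $\psi$,
\begin{equation}\label{eq:linear}
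Y_n=Z_n(\psi)+o_P(1).
\end{equation}
\end{definition}

Subsequences appear only because $f_n$ may vary arbitrarily with $n$.

\section{Lipschitz Network Statistics}\label{sec:lip}

\subsection{Examples}

\begin{example}[Cuts and editing distances]
The minimum bisection, the maximum cut and the number of edges in a densest subgraph of a prescribed size are Lipschitz. So is the number of edge changes needed to reach any given family of graphs, such as bipartite graphs, unions of cliques or core--periphery graphs.
\end{example}

\begin{example}[Degrees]
The statistics $\sum_v\min\{\deg(v),t_n\}/2$ and $\sum_{u<v}|\deg(u)-\deg(v)|/(2n)$ are Lipschitz. The second is a Gini measure of degree inequality.
\end{example}

\begin{example}[Counts and eigenvalues]
The number of copies of a fixed $k$-vertex graph, divided by $n^{k-2}$, is Lipschitz up to a constant. So is $n\max\{\lambda_k(A),cn\}$, where $\lambda_k$ is the $k$-th largest eigenvalue. Indeed, for a symmetric matrix with entries in $[0,1]$, a unit eigenvector with eigenvalue at least $cn$ has entries at most $1/(c\sqrt n)$ in size. These normalizations are the natural ones for dense networks.
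\end{example}

\begin{example}[Modularity and clustering]
On graphs with at least $n^2\rho/4$ edges, $n^2\rho$ times the maximum modularity is Lipschitz up to a constant. When $\rho$ is bounded below, the same is true of the global clustering coefficient. A Lipschitz function on a set of graphs extends to all graphs with the same constant, and our results apply to this extension.
\end{example}

Both linear and nonlinear behavior occur in this class. Suppose that $A$ consists of two disjoint cliques, each vertex choosing one by a fair coin toss, and that $n$ is even. If the first clique has $N_1$ vertices, the minimum bisection equals $(n/2)|N_1-n/2|$. This is not asymptotically normal, and so it is not asymptotically linear.

On the other hand, optimization over partitions gives linear statistics when there are no ties. Fix $q$. For a labeling $z\in[q]^n$, and for a measurable map $\zeta$ from $[0,1]$ to the probability vectors on $[q]$, define
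\[
O(z)_{ab}=\frac1{n^2\rho}\sum_{i,j}A_{ij}\ind\{z_i=a,z_j=b\},\qquad
O(\zeta)_{ab}=\iint W(x,y)\zeta_a(x)\zeta_b(y)\,dx\,dy.
\]
Let $F$ be a Lipschitz function of symmetric $q\times q$ matrices. Suppose that it is continuously differentiable, with symmetric gradient $(F_{ab})$, near the nonnegative matrices whose entries sum to one. Modularity with $q$ groups and the maximum $q$-cut arise in this way.

\begin{proposition}\label{prop:partition}
Suppose that the function
\[
\psi_0(x)=2\max_a\sum_bF_{ab}(O(\zeta))\int W(x,y)\zeta_b(y)\,dy
\]
is the same, almost everywhere, for all maximizers $\zeta$ of $F(O(\zeta))$. Then $f(A)=n^2\rho\max_zF(O(z))$ satisfies \eqref{eq:linear} with $\psi=\psi_0-\int\psi_0$.
\end{proposition}

The hypothesis holds, for instance, if $F$ is invariant under renaming the groups and its maximizer is unique up to renaming.

\subsection{Reduction to Class Counts}

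Let $\phi=(\phi_1,\dots,\phi_K)$ be nonnegative functions on $[0,1]$ that sum to one, with $p_j=\int\phi_j>0$. Let $\mu_j$ be the law with density $\phi_j/p_j$. Give each vertex $v$ a label $c_v$, equal to $j$ with probability $\phi_j(X_v)$. The label counts are $N\sim\Mult(n,p)$.

For a count vector $m$, let $Q_m$ be the law of a graph generated from $n$ independent positions, $m_j$ of which have law $\mu_j$. Up to relabeling, $Q_N$ is the law of $A$ given the labels. Define
\[
\Phi_n(m)=\frac{\E_{Q_m}f-\E f(A)}{s_n},\qquad
\omega(\phi)^2=\frac12\sum_jp_j\iint r(x,x')^2\,\mu_j(dx)\mu_j(dx').
\]

\begin{theorem}\label{thm:structure}
For every Lipschitz statistic and all large $n$,
\[
|\Phi_n(m)-\Phi_n(m')|\le\frac{C\|m-m'\|_1}{\sqrt n},
\]
where $C$ depends only on $\min_jp_j$. Moreover,
\[
\limsup_{n\to\infty}\E\big(Y_n-\Phi_n(N)\big)^2\le\omega(\phi)^2 .
\]
If $\phi$ consists of the indicators of the dyadic intervals of length $2^{-l}$, then $\omega(\phi)\to0$ as $l\to\infty$.
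\end{theorem}

The point is that $\omega(\phi)$ does not depend on $f$. One set of classes serves all Lipschitz statistics.

\section{Generating Network Bootstrap Samples}\label{sec:boot}

\subsection{The Rewiring Bootstrap}

We first estimate $P$. Put $\rhohat=\|A\|_1/n^2$, $\hat s=n^{3/2}\rhohat$ and $\theta(t)=\sqrt{1+t^2}$. Let $\Phat$ be the unique solution of the convex program
\begin{equation}\label{eq:program}
\text{minimize }\sum_{i,j}\theta(M_{ij}/\rhohat)\quad\text{over symmetric }M\in[0,1]^{n\times n}\text{ with }\|A-M\|_G\le\frac{n^2\rhohat}{(n\rhohat)^{1/4}}.
\end{equation}
The use of Grothendieck's inequality for sparse graphs follows \citet{GV16}. Consistent estimators for unbounded graphons were studied by \citet{BCCG21}. We need only that $\|\Phat-P\|_1=o_P(n^2\rho)$, which is Lemma~\ref{lem:Phat}. Any permutation-equivariant estimator with this property may be used instead.

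Next we group vertices with similar rows, in the spirit of \citet{ZLZ17}. Fix a resolution $K$ and use vertices $1,\dots,K$ as landmarks; in practice the vertices should be numbered at random. Set
\begin{gather*}
\hat r(v,j)=\frac1{n\rhohat}\min\Big\{\sum_w|\Phat_{vw}-\Phat_{jw}|,\ \deg(v)+\deg(j)\Big\},\\
\hat\eps_K=2\Big(\frac1n\sum_v\min_{j\le K}\hat r(v,j)^2\Big)^{1/2}+\frac2{\sqrt K}.
\end{gather*}
Independently assign each vertex $v$ to one of the classes $V_1,\dots,V_K$, choosing $V_j$ with probability proportional to $\exp\{-K\hat r(v,j)\}$. Let $\hat N_j=|V_j|$. The classes are drawn once and then held fixed.

\begin{definition}[Rewiring]
Let $\Delta\in\mathbb Z^K$ have sum zero. The graph $A[\Delta]$ is obtained from $A$ as follows.
\begin{enumerate}[(i)]
\item If $\Delta_j<0$, delete a uniformly random set of $|\Delta_j|$ vertices of $V_j$.
\item If $\Delta_j>0$, add $\Delta_j$ new vertices, each with a \emph{template} drawn independently and uniformly from $V_j$. A retained vertex is its own template.
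\item Keep all edges between retained vertices. Join every other pair independently with probability $\Phat_{uw}$, where $u$ and $w$ are the two templates.
\end{enumerate}
If a class is too small for this to be possible, set $A[\Delta]=A$.
\end{definition}

A bootstrap replicate is $A^*=A[\Delta^*]$, where $\hat N+\Delta^*\sim\Mult(n,\hat N/n)$. It has $n$ vertices, and on average at most $\sqrt{Kn}$ of them are new. Expectation over the resampling is denoted by $\E^*$. Let $\Lhat_K$ be the law of $(f(A^*)-f(A))/\hat s$ given the data and the classes.

The replicates at a given resolution do not depend on $f$. We choose the resolution by the method of \citet{Lepski90}:
\begin{equation}\label{eq:Khat}
\hat K=\max\big\{K\le n:\ d_1(\Lhat_k,\Lhat_l)\le\hat\eps_k\text{ for all }k<l\le K\big\}.
\end{equation}

\subsection{Consistency of the Rewiring Bootstrap}

\begin{theorem}\label{thm:main}
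Under Assumption~\ref{as:model}, the following are equivalent for a Lipschitz statistic $f$.
\begin{enumerate}[(a)]
\item The rewiring bootstrap $\Lhat_{\hat K}$ is locally consistent.
\item Some estimator is locally consistent. It may use $A$, the latent positions, $W_n$ and $\rho_n$.
\item $d_1(L_{n,h},L_n)\to0$ for every bounded $h$ with mean zero.
\item The statistic $f$ is asymptotically linear.
\end{enumerate}
Along any subsequence on which \eqref{eq:linear} holds, $L_n$ and $\Lhat_{\hat K}$ converge in $d_1$ to $\calN(0,\int\psi^2)$, the latter in probability.
\end{theorem}

Thus a Lipschitz statistic that defeats the rewiring bootstrap defeats every method. When $\int\psi^2>0$, the basic and percentile bootstrap intervals for $\E f(A)$ have asymptotically exact coverage. The replicates are centered at the observed value, so no bias correction is needed. The theorem also shows that the stability condition (c) by itself forces a central limit theorem.

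\subsection{Confidence Intervals without Linearity}

A user may not know whether $f$ is linear. If it is not, $L_n$ cannot be estimated, but valid intervals for $\E f(A)$ still exist. Rewiring lets us simulate $f$ under every plausible value of the class proportions. We take the worst case, following the idea of \citet{BB94}.

Fix $K$, a level $\alpha\in(0,1)$ and $\gamma\in(0,\alpha/4)$, and put $\beta=\alpha/2-2\gamma$. Let $\Gamma_n$ be a deterministic set of vectors in $\mathbb Z^K$ with sum zero and length $O(\sqrt n)$. We require that it come within $o(\sqrt n)$ of every real vector with sum zero and Euclidean length at most $\sqrt{n/\gamma}$.

For $g\in\Gamma_n$, let $q^-(g)$ and $q^+(g)$ be the $\beta$ and $1-\beta$ quantiles of $f(A[g+\Delta^*])-\E^*f(A[g+\Delta^*])$. With $\hat t=3\hat\eps_K\hat s/\gamma$, define
\[
I_n=\Big[f(A)-\max_{g\in\Gamma_n}q^+(g)-\hat t,\ \ f(A)-\min_{g\in\Gamma_n}q^-(g)+\hat t\Big].
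\]

\begin{theorem}\label{thm:ci}
Under Assumption~\ref{as:model}, every Lipschitz statistic satisfies
\[
\liminf_{n\to\infty}\Prob\big(\E f(A)\in I_n\big)\ge1-\alpha .
\]
If \eqref{eq:linear} holds, the length of $I_n$ is at most
\[
s_n\big(2z_\beta\sigma+6\eps_K/\gamma+o_P(1)\big).
\]
Here $\sigma^2=\int\psi^2$, $z_\beta$ is the upper $\beta$ quantile of $\calN(0,1)$, and $\eps_K$ is the limit in probability of $\hat\eps_K$. As $K\to\infty$, $\eps_K\to0$ almost surely.
\end{theorem}

The theorem holds along arbitrary sequences $f_n$ and $W_n\to W$. Coverage is therefore uniform over all Lipschitz statistics and over $\|\cdot\|$-compact sets of graphons. For linear statistics, taking $\gamma$ small and then $K$ large brings the length as close as desired to $2z_{\alpha/2}\sigma s_n$.

\subsection{Failure of Vertex Resampling}

Consider the random dot product graph in which $P_{ij}=x_i^Tx_j$, with $x_i$ independent and uniform on $[1/4,1/2]^3$. Let $u_1,\dots,u_n$ be independent and uniform on $[n]$. The bootstrap of \citet{LL19} joins $i$ and $j$ with probability $\hat x_{u_i}^T\hat x_{u_j}$, where $\hat x$ is the three-dimensional adjacency spectral embedding. The empirical graphon bootstrap of \citet{GS22} sets $A^*_{ij}=A_{u_iu_j}$.

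\begin{theorem}\label{thm:fail}
In this model there is a Lipschitz statistic that satisfies \eqref{eq:linear} with $\int\psi^2>0$, and for which $\Prob(f(A^*)=0)\to1$ under both of these bootstraps. Both are therefore inconsistent, however they are centered.
\end{theorem}

So convergence of replicates in the graph matching Wasserstein metric does not suffice, even for asymptotically normal Lipschitz statistics. The statistic is constructed for the purpose. It detects the ties created by sampling with replacement, which also cause the bootstrap to fail for matching estimators \citep{AI08}.

\subsection{Computational concerns}

The program \eqref{eq:program} is semidefinite representable and is solved once. The proof of Lemma~\ref{lem:Phat} needs only a feasible point whose objective value is within $o(n^2)$ of the minimum. Each replicate then costs $O(n^{3/2}\sqrt K)$ Bernoulli draws on average, plus one evaluation of $f$.

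In Theorem~\ref{thm:main}, the laws $\Lhat_K$ may be replaced by the empirical laws of any diverging number of replicates. The bound $n$ in \eqref{eq:Khat} may be replaced by any smaller diverging bound. Both changes are harmless because the proof uses only the $d_1$-limit of $\Lhat_K$ for each fixed $K$. In Theorem~\ref{thm:ci}, a grid of mesh $\sqrt n/\log n$ has $O(\log^{K-1}n)$ points.

\section{Discussion and Conclusion}\label{sec:disc}

For statistics that are Lipschitz in the graph matching distance, the first-order bootstrap problem in graphon models of diverging degree has a complete answer. The sampling distribution is estimable exactly for the linear statistics. One procedure estimates it in all of these cases, and a variant gives valid intervals in the remaining ones. No stronger graph metric is needed, provided that the replicates keep almost all of the observed network.

Several problems are not addressed here. At bounded average degree, edge noise is of the same order as the latent fluctuations and $P$ cannot be estimated, so both halves of our argument break down. For degenerate statistics, with $\psi=0$, we learn only that the fluctuations are $o_P(s_n)$. Triangle counts and average path lengths in sparse networks are not Lipschitz at their natural scales and are not covered. Finally, our results are asymptotic and give no rates, and we report no simulations. The constants in \eqref{eq:Khat} and in $I_n$ were chosen to keep the proofs simple.

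\appendix

\section{Technical Results}

\begin{lemma}\label{lem:var}
Generate a graph as in the model, but from independent positions $X_i$ whose laws sum to a measure with density at most $\lambda n$. Let $X_i'$ be an independent copy of $X_i$. For a Lipschitz statistic,
\[
\frac{\Var f}{s_n^2}\le\frac{\lambda^2}{2n}\sum_i\E\,r_n(X_i,X_i')^2+\frac{2\lambda^2\|W_n\|}{n\rho},
\]
and the last term alone bounds $\E\Var(f\mid X)/s_n^2$. In particular, $\Var f(A)=O(s_n^2)$ under each $\Prob_{n,h}$.
\end{lemma}

\begin{proof}
The Efron--Stein inequality, applied to the edges, gives
\[
\E\Var(f\mid X)\le\E\sum_{i<j}P_{ij}\le\tfrac12\lambda^2n^2\rho\|W_n\|.
\]
Let $\bar f(X)=\E[f\mid X]$. By coupling the edges at $i$, we see that replacing $X_i$ with $X_i'$ changes $\bar f$ by at most
\[
T_i=\sum_{l\ne i}\rho\,|W_n(X_i,X_l)-W_n(X_i',X_l)|.
\]
Given $X_i$ and $X_i'$, the summands are independent and lie in $[0,1]$. So the conditional mean and variance of $T_i$ are both at most $\lambda n\rho\,r_n(X_i,X_i')$. Also, $\sum_i\E r_n(X_i,X_i')\le2\lambda n\|W_n\|$. A second application of Efron--Stein gives
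\[
\Var\bar f\le\frac12\sum_i\E T_i^2\le\frac{\lambda^2n^2\rho^2}2\sum_i\E r_n(X_i,X_i')^2+\lambda^2n^2\rho\|W_n\|.
\]
Add the two bounds. For the last claim, take $\lambda=2$ and use $r_n(x,x')\le D_n(x)+D_n(x')$.
\end{proof}

\begin{lemma}\label{lem:basic}
We have $\rhohat/\rho\to1$ in probability, $\deg(1)/(n\rho)-D(X_1)\to0$ in $L^2$, and
\[
\|A-P\|_{\cut}=O_P\big(n^2\rho\,(n\rho)^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:var}, applied to the number of edges. For the second, $\deg(1)$ is binomial with parameters $n-1$ and $\rho D_n(X_1)$ given $X_1$, and $D_n\to D$ in $L^2$. For the third, condition on $X$. Bernstein's inequality and a union bound over the $4^n$ pairs of sign vectors show that $\|A-P\|_{\cut}\le C(\sqrt{n\|P\|_1}+n)$ with probability tending to one. Finally, $\|P\|_1=O_P(n^2\rho)$.
\end{proof}

\begin{lemma}\label{lem:Phat}
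$\|\Phat-P\|_1=o_P(n^2\rho)$.
\end{lemma}

\begin{proof}
Write $x=P/\rhohat$ and $y=\Phat/\rhohat$, and let $\langle\cdot\rangle$ denote the average of the entries of a matrix. By Lemma~\ref{lem:basic}, $P$ is feasible in \eqref{eq:program} with probability tending to one. On that event $\langle\theta(y)\rangle\le\langle\theta(x)\rangle$. Moreover, $\|y-x\|_{\cut}=o_P(n^2)$.

Let $U\ge0$ be a step function with $\iint|W-U|\le t$, and put $u_{ij}=U(X_i,X_j)$. By Markov's inequality, $\langle|x-u|\rangle\le2\sqrt t$ with probability at least $1-\sqrt t-o(1)$. Define
\[
B(a,b)=\theta(a)-\theta(b)-\theta'(b)(a-b)\in[0,2|a-b|].
\]
The matrix $\theta'(u)$ is constant on a bounded number of blocks, so $\langle\theta'(u)(y-x)\rangle=o_P(1)$. Hence
\[
\langle B(y,u)\rangle\le\langle B(x,u)\rangle+o_P(1)\le2\langle|x-u|\rangle+o_P(1).
\]
If $0\le a\le b\le T$, then $B(a,b)\ge c_T(b-a)^2$, where $c_T=(1+T^2)^{-3/2}/2$. Since $\langle y-x\rangle=o_P(1)$,
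\begin{align*}
\langle|x-y|\rangle&=2\langle(x-y)_+\rangle+o_P(1)\\
&\le2\langle|x-u|\rangle+2\langle u\,\ind\{u>T\}\rangle+2\big(\langle B(y,u)\rangle/c_T\big)^{1/2}+o_P(1).
\end{align*}
Now let $n\to\infty$, then let $U\to W$ along an $L^1$-convergent sequence, and then let $T\to\infty$. The middle term vanishes because such a sequence is uniformly integrable.
\end{proof}

Write $\xi_j=X_j$ for the positions of the landmarks. For each $K$, define
\begin{equation}\label{eq:phi}
\phi_j(x)=\frac{e^{-Kr(x,\xi_j)}}{\sum_{k\le K}e^{-Kr(x,\xi_k)}},\qquad
\eps_K=2\Big(\int\min_{j\le K}r(x,\xi_j)^2\,dx\Big)^{1/2}+\frac2{\sqrt K}.
\end{equation}
Almost surely, all the $p_j=\int\phi_j$ are positive.

\begin{lemma}\label{lem:classes}
We have $\omega(\phi)\le\eps_K/\sqrt2$ and $\eps_K\downarrow0$ almost surely. For fixed $K$, $\hat\eps_K\to\eps_K$ in probability. The labels $c_v$ drawn from \eqref{eq:phi} can be coupled with the estimated classes so that the sets $V_j^\circ=\{v:c_v=j\}$ satisfy $|V_j\triangle V_j^\circ|=o_P(n)$.
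\end{lemma}

\begin{proof}
The triangle inequality through $\xi_j$ gives $\omega(\phi)^2\le2\int\sum_j\phi_j(x)r(x,\xi_j)^2dx$. Put $t_j=r(x,\xi_j)-\min_kr(x,\xi_k)$. Then
\[
\sum_j\phi_j(x)t_j^2\le\sum_jt_j^2e^{-Kt_j}\le1/K,
\]
and Minkowski's inequality gives the first claim. The map $x\mapsto W(x,\cdot)$ takes values in the separable space $L^1$. So, almost surely, $\min_{j\le K}r(x,\xi_j)\downarrow0$ for almost every $x$. The second claim follows by dominated convergence.

By Lemma~\ref{lem:Phat} and exchangeability, rows $1$ and $2$ of $\Phat-P$ have $\ell^1$ norm $o_P(n\rho)$. Given $X_1$ and $X_2$, the quantity $(n\rho)^{-1}\sum_{w>2}|P_{1w}-P_{2w}|$ has mean $(1-2/n)r_n(X_1,X_2)$ and variance at most $r_n(X_1,X_2)/(n\rho)$. The truncation in $\hat r$ is asymptotically harmless, by Lemma~\ref{lem:basic} and the bound $r(x,x')\le D(x)+D(x')$. Thus $(\rhohat/\rho)\hat r(2,1)-r(X_2,X_1)\to0$ in probability.

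The truncation makes the square of this difference uniformly integrable, so the convergence also holds in $L^2$. By exchangeability,
\[
\frac1n\sum_v\big(\hat r(v,j)-r(X_v,\xi_j)\big)^2=o_P(1)\qquad(j\le K).
\]
The law of large numbers now gives $\hat\eps_K\to\eps_K$. The assignment probabilities are Lipschitz functions of the distances. Drawing both labels of $v$ from one uniform variable therefore gives the required coupling.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure} and Proposition~\ref{prop:partition}}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $p_*=\min_jp_j$. Under any $Q_m$, each position has density at most $1/p_*$, so each expected degree is at most $n\rho\iint W_n/p_*^2$. Moving one vertex to another class changes only the edges at that vertex. It therefore changes $\Phi_n$ by at most $C/\sqrt n$, which proves the first claim.

Next, $\E(Y_n-\Phi_n(N))^2=\E\Var_{Q_N}(f)/s_n^2$. Apply Lemma~\ref{lem:var} to $Q_N$ with $\lambda=\max_jN_j/(np_j)$. This gives
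\[
\Var_{Q_N}(f)/s_n^2\le\lambda^3\omega_n^2+O\big(1/(n\rho)\big),
\]
where $\omega_n$ is defined as $\omega(\phi)$ is, but from $W_n$. The measure $\sum_jp_j\,\mu_j\otimes\mu_j$ has uniform marginals, so Minkowski's inequality gives $|\omega_n-\omega(\phi)|\le2\|W_n-W\|$. The variable $\lambda$ is bounded by $1/p_*$ and tends to one in probability. The second claim follows.

The last claim holds for continuous $W$ by uniform continuity. Continuous functions are dense for $\|\cdot\|$, as one sees by truncating and then approximating in $L^2$. The same Minkowski bound extends the claim to every $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Let $z$ be optimal for $A$, and let $v$ be an independent uniformly chosen vertex. Obtain $A'$ by redrawing the position of $v$, as $X_v'$, together with its edges. Put
\[
u_b=\frac1{n\rho}\sum_wA_{vw}\ind\{z_w=b\},
\]
and define $u_b'$ in the same way from $A'$, using the same $z$. In $A'$ we may keep $z$ on the other vertices and choose the label of $v$ freely. A first-order expansion of $F$ therefore gives
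\begin{equation}\label{eq:onesided}
\frac{f(A)-f(A')}{n\rho}\le2\max_a\sum_bF_{ab}(O(z))u_b-2\max_a\sum_bF_{ab}(O(z))u_b'+o_P(1).
\end{equation}

Let $\nu_b$ be the measure that puts mass $1/n$ at $X_w$ for each $w$ with $z_w=b$. The sum of these measures tends to Lebesgue measure. Along a subsequence, $(\nu,X_v,X_v')$ therefore converges in law to $(\zeta(y)dy,X,X')$. Here $\zeta$ is a random map into the probability vectors, and $X,X'$ are uniform and independent of each other and of $\zeta$.

Let $U$ be continuous with $\iint|W-U|\le t$. The matrix $P/\rho$ differs from $(U(X_i,X_j))$ by at most $(t+o(1))n^2$ in expected $\ell^1$ norm. Combining this with the bound on $\|A-P\|_{\cut}$, we find that $O(z)_{ab}$ and $u_b$ differ from
\[
\iint U\,d\nu_a\,d\nu_b\qquad\text{and}\qquad\int U(X_v,y)\,\nu_b(dy),
\]
respectively, by $o_P(1)$ plus terms of mean absolute value at most $t$. The same is true of $u_b'$, with $X_v'$ in place of $X_v$, because its variance given $(X,A,v,X_v')$ is $O_P(1/(n\rho))$. Letting $t\to0$, we obtain the joint convergence of $O(z)$, $u$ and $u'$ to $O(\zeta)$, $\int W(X,y)\zeta(y)dy$ and $\int W(X',y)\zeta(y)dy$.

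For any fixed $\zeta^0$, labeling each $w$ at random according to $\zeta^0(X_w)$ gives a matrix $O$ that converges to $O(\zeta^0)$. Since $z$ is optimal, $\zeta$ is almost surely a maximizer. The right side of \eqref{eq:onesided} is therefore $\psi_0(X_v)-\psi_0(X_v')+o_P(1)$. Exchanging $A$ and $A'$ gives the reverse inequality, so
\[
R=\frac{f(A)-f(A')}{n\rho}-\psi_0(X_v)+\psi_0(X_v')=o_P(1).
\]
We have $|\psi_0|\le CD$, and $|f(A)-f(A')|$ is at most $C$ times the sum of the two degrees of $v$. Lemma~\ref{lem:basic} then shows that $\E R^2\to0$. By the Efron--Stein inequality,
\[
\Var\Big(\E[f\mid X]-n\rho\sum_i\psi_0(X_i)\Big)\le\tfrac12s_n^2\,\E R^2=o(s_n^2).
\]
Since $\E\Var(f\mid X)=o(s_n^2)$ by Lemma~\ref{lem:var}, \eqref{eq:linear} follows.
\end{proof}

\section{Comparison with an Oracle}\label{apx:oracle}

Fix $K$. We use the functions \eqref{eq:phi}, together with the associated $p_j$, $\mu_j$, $N$, $Q_m$ and $\Phi_n$.

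It is convenient to make the landmarks independent of the network. Redraw the positions, labels and edges of vertices $1,\dots,K$. Keep $\xi$ equal to the old positions, and keep $\Phat$, $\rhohat$, $\hat\eps_K$ and the $V_j$ as computed from the original graph. This changes $A$ and $P$ by $O_P(n\rho)$ in $\ell^1$ norm. It therefore changes $f(A)$ and every $f(A[\Delta])$ by $O_P(n\rho)=o_P(s_n)$, uniformly, and it preserves the conclusions of Lemmas~\ref{lem:Phat} and~\ref{lem:classes}. We may thus assume that $(X,A)$ is independent of $\xi$, and we apply Theorem~\ref{thm:structure} conditionally on $\xi$.

Let $\calG$ be the $\sigma$-field of everything generated so far. Then $\E^*$ is conditional expectation given $\calG$.

Define the \emph{oracle graph} $A^\circ[\Delta]$ as $A[\Delta]$ was defined, with two changes. Deleted vertices are drawn from the true classes $V_j^\circ$. New vertices of class $j$ receive fresh positions from $\mu_j$ and are joined to all other vertices with the model probabilities. Then $A^\circ[0]=A$, and
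\begin{equation}\label{eq:oracle}
\text{given $\xi$ and the labels $(c_v)$, the graph $A^\circ[\Delta]$ has law $Q_{N+\Delta}$.}
\end{equation}

\begin{lemma}\label{lem:couple}
The graphs $A[\Delta]$ and $A^\circ[\Delta]$ can be coupled so that, with probability tending to one, the following holds for all $\Delta,\Delta'$ of $\ell^1$ norm at most $n^{2/3}$:
\[
\frac{\E^*\delta(A[\Delta],A^\circ[\Delta'])}{s_n}\le B_n\frac{\|\Delta-\Delta'\|_1}{\sqrt n}+\eta_n\Big(1+\frac{\|\Delta\|_1}{\sqrt n}\Big).
\]
Here $B_n=O_P(1)$ and $\eta_n=o_P(1)$ are $\calG$-measurable and do not depend on $\Delta,\Delta'$.
\end{lemma}

\begin{proof}
With probability tending to one, $|V_j\cap V_j^\circ|\ge np_j/2$ for all $j$, and we work on this event. Draw one uniformly random ordering of $[n]$, and always delete the first members of a class in this order. For each $j$, draw one sequence of independent new vertices, and always add its first members. Each new vertex has a template $u$, uniform on $V_j$, and a position $X'\sim\mu_j$, coupled as described below. Its edges to an old vertex $w$ in the two constructions are generated from a common uniform variable.

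\emph{Negligible pairs.} Call a vertex active if it is among the first $n^{2/3}$ members of some $V_j$, of some $V_j^\circ$, or of some sequence of new vertices. There are $O(n^{4/3})$ pairs that join an active new vertex to another active vertex. In either construction, such a pair is an edge with conditional probability $O_P(\rho)$. This follows from $\|\Phat\|_1=O_P(n^2\rho)$, from $\sum_wD_n(X_w)=O_P(n)$, and from the fact that $\mu_j$ has density at most $1/p_j$. These pairs contribute $O_P(n^{4/3}\rho)=o_P(s_n)$ to any expected distance, and we ignore them.

\emph{Changing $\Delta$.} The graphs $A^\circ[\Delta]$ and $A^\circ[\Delta']$ are induced subgraphs of one larger graph, and their vertex sets differ in $\|\Delta-\Delta'\|_1$ vertices. Each of these is either a uniform member of some $V_j^\circ$ or a new vertex. In both cases its expected number of old neighbors is $O_P(n\rho)$. This accounts for the term with $B_n$.

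It remains to compare $A[\Delta]$ with $A^\circ[\Delta]$. We match the vertices retained in both graphs, match corresponding new vertices, and match the rest arbitrarily. It suffices to show that each deletion and each addition costs $o_P(n\rho)$ differing pairs in expectation.

\emph{Deletions.} Let $S\subset V_j$ and $S^\circ\subset V_j^\circ$ be the deleted sets, each of size $a$, and let $J=V_j\cap V_j^\circ$. The sets $S\cap J$ and $S^\circ\cap J$ are initial segments of $J$. They therefore differ in at most $|S\setminus J|+|S^\circ\setminus J|$ elements, and this number has conditional mean $a\cdot o_P(1)$. By symmetry, all elements of $J$ are equally likely to lie in $S\triangle S^\circ$. An element of $V_j\triangle V_j^\circ$ lies there with probability at most $2a/(np_j)$. Hence
\[
\E^*\sum_{v\in S\triangle S^\circ}\deg(v)\le\frac{2a}{np_j}\Big(o_P(1)\sum_v\deg(v)+\sum_{v\in V_j\triangle V_j^\circ}\deg(v)\Big)=a\cdot o_P(n\rho).
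\]
The last step uses Cauchy--Schwarz, Lemma~\ref{lem:classes}, and the bound $\sum_v\deg(v)^2=O_P(n^3\rho^2)$ from Lemma~\ref{lem:basic}.

\emph{Additions.} A new vertex contributes $\E^*\sum_w|\Phat_{uw}-\rho W_n(X',X_w)|$. Let $U$ be a step function with $\iint|W-U|\le t$. By Lemma~\ref{lem:classes} and the law of large numbers, we can couple $u$ and $X'$ so that $X_u$ and $X'$ lie in the same step of $U$ with conditional probability $1-o_P(1)$. The contribution is then at most
\begin{multline*}
\frac2{np_j}\Big(\|\Phat-P\|_1+\sum_{i,w}|P_{iw}-\rho U(X_i,X_w)|\Big)\\
+\frac\rho{p_j}\sum_w\int|W_n-U|(x,X_w)\,dx+o_P(n\rho).
\end{multline*}
The two sums have expectations at most $(t+o(1))n^2\rho$ and $(t+o(1))n$. Letting $t$ tend to zero slowly enough with $n$, and using Lemma~\ref{lem:Phat}, makes the bound $o_P(n\rho)$.
\end{proof}

We record two facts about $\Delta^*$. First, $\E^*\|\Delta^*\|_2^2\le n$, and $\|\Delta^*\|_1>n^{2/3}/3$ has conditional probability at most $Ce^{-cn^{1/3}}$. The range of $f$ has length at most $n^2$, so events this rare may be ignored in all expectations below.

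Second, $\hat N/n\to p$ in probability. By the multinomial central limit theorem and the second moment bound, we can construct a vector $N'$, with law $\Mult(n,p)$ given $\calG$, such that
\begin{equation}\label{eq:Nprime}
\E^*\|\Delta^*-(N'-np)\|_1=o_P(\sqrt n).
\end{equation}
We take $(\Delta^*,N')$ to be conditionally independent of the randomness used in Lemma~\ref{lem:couple}.

\begin{lemma}\label{lem:linear}
Suppose that \eqref{eq:linear} holds. Put $b_j=\int\psi\,d\mu_j$, $\sigma_K^2=\sum_jp_jb_j^2$ and $\sigma^2=\int\psi^2$. Then $0\le\sigma-\sigma_K\le\eps_K/\sqrt2$. For every $R$,
\begin{equation}\label{eq:bootlinear}
\sup_{\|g\|_1\le R\sqrt n}\E^*\Big|\frac{f(A[g+\Delta^*])-f(A)}{s_n}-\frac{b^T(g+\Delta^*)}{\sqrt n}\Big|=o_P(1).
\end{equation}
In particular, $d_1(\Lhat_K,\calN(0,\sigma_K^2))=o_P(1)$.
\end{lemma}

\begin{proof}
Condition on $\xi$. The difference $Y_n-Z_n(\psi)$ is bounded in $L^2$, so it tends to zero in $L^1$. Taking conditional expectations given the labels shows that
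\[
Y_n-\Phi_n(N)=n^{-1/2}\sum_i\big(\psi(X_i)-b_{c_i}\big)+o_P(1).
\]
The right side tends in law to $\calN(0,\sigma^2-\sigma_K^2)$. Fatou's lemma, Theorem~\ref{thm:structure} and Lemma~\ref{lem:classes} give $0\le\sigma^2-\sigma_K^2\le\eps_K^2/2$, which implies the first claim.

Let $\Psi_n(m)$ be the expectation of $|(f-\E f(A))/s_n-Z_n(\psi)|$ under $Q_m$. As in the proof of Theorem~\ref{thm:structure}, moving one vertex to another class changes $\Psi_n$ by $O(n^{-1/2})$. We also know that $\E\Psi_n(N)\to0$. By the central limit theorem, $N$ falls with probability bounded away from zero in any ball of radius $c\sqrt n$ whose center is a count vector within $O(\sqrt n)$ of $np$. It follows that $\Psi_n\to0$ uniformly over such count vectors.

Now let $\Delta'=O(\sqrt n)$ be deterministic, and let $Z_n^\circ(\psi)$ be computed from the positions of $A^\circ[\Delta']$. By \eqref{eq:oracle} and the preceding paragraph,
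\[
\E^*\big|(f(A^\circ[\Delta'])-\E f(A))/s_n-Z_n^\circ(\psi)\big|=o_P(1).
\]
Given the labels, $Z_n^\circ(\psi)-Z_n(\psi)$ has mean $b^T\Delta'/\sqrt n$ and variance $O(\|\Delta'\|_1/n)$. Together with \eqref{eq:linear}, this yields
\[
\E^*\Big|\frac{f(A^\circ[\Delta'])-f(A)}{s_n}-\frac{b^T\Delta'}{\sqrt n}\Big|=o_P(1).
\]

Apply this to each point of a $\tau\sqrt n$-net of the ball $\|\Delta\|_1\le R'\sqrt n$. The net can be chosen with a bounded number of points. Then use Lemma~\ref{lem:couple} and let $\tau\to0$. We obtain, for every $R'$,
\[
\sup_{\|\Delta\|_1\le R'\sqrt n}\E^*\Big|\frac{f(A[\Delta])-f(A)}{s_n}-\frac{b^T\Delta}{\sqrt n}\Big|=o_P(1).
\]
For $R'\sqrt n<\|\Delta\|_1\le n^{2/3}$, Lemma~\ref{lem:couple} with $\Delta'=0$ bounds the same expectation by $O_P(1)\|\Delta\|_1/\sqrt n$. Integrate over $\Delta=g+\Delta^*$, use $\E^*\|\Delta^*\|_2^2\le n$, and let $R'\to\infty$. This proves \eqref{eq:bootlinear}. The last claim follows from \eqref{eq:Nprime}, since $\sum_jp_jb_j=0$ and $\hat s/s_n\to1$ in probability.
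\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The likelihood ratio of $\Prob_{n,h}$ to $\Prob_{n,0}$, for the positions, the graph and any auxiliary randomness together, is
\[
\prod_i\big(1+h(X_i)/\sqrt n\big)=\exp\Big\{Z_n(h)-\tfrac12\int h^2+o_P(1)\Big\}.
\]
The two sequences are therefore contiguous. By Lemma~\ref{lem:var}, the laws $L_{n,h}$ have bounded variances. For these laws, weak convergence is thus equivalent to convergence in $d_1$. For the same reason, if $Y_n$ converges in law under $\Prob_{n,h}$, then its mean converges too.

\medskip\noindent\emph{(a) implies (b).} This is immediate.

\medskip\noindent\emph{(b) implies (c).} Let $\tilde L_n$ be locally consistent. Then $d_1(\tilde L_n,L_n)\to0$ in $\Prob_{n,0}$-probability, and by contiguity also in $\Prob_{n,h}$-probability. Under $\Prob_{n,h}$ we also have $d_1(\tilde L_n,L_{n,h})\to0$. The triangle inequality gives (c).

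\medskip\noindent\emph{(c) implies (d).} Let $e_1,e_2,\dots$ be the nonconstant Haar functions. From any subsequence, extract a further one along which $(Y_n,Z_n(e_1),Z_n(e_2),\dots)$ converges in law to $(Y,Z_1,Z_2,\dots)$. The $Z_k$ are independent standard normals, $\E Y=0$ and $\E Y^2<\infty$. For $h=\sum_kh_ke_k$ in $L^2$, put $Z(h)=\sum_kh_kZ_k$.

We first show that $Y$ is a function of $(Z_k)$. For the dyadic partition of level $l$, the vector $(N-np)/\sqrt n$ is a fixed linear function of $(Z_n(e_k))_{k<2^l}$. By Theorem~\ref{thm:structure}, $\Phi_n(N)$ is a mean-zero Lipschitz function of these variables, with a constant that does not depend on $n$. Extend these functions to $\mathbb R^{2^l-1}$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $\Phi$. Fatou's lemma gives
\[
\E\big(Y-\Phi(Z_1,\dots,Z_{2^l-1})\big)^2\le\omega(\phi)^2.
\]
The right side tends to zero as $l\to\infty$, which proves the claim.

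Let $h$ be a finite linear combination of the $e_k$, and let $v=\int h^2$. For $z\in\mathbb C$, put
\[
M_z=\exp\{zZ(h)-z^2v/2\},\qquad\kappa(z)=\E[YM_z].
\]
The function $\kappa$ is entire and is real on the real axis. For real $z$, Le Cam's third lemma shows that the limit law of $Y_n$ under $\Prob_{n,zh}$ is the law of $Y$ reweighted by $M_z$. By (c), this law is a translate of the law of $Y$, and the translation must be its mean $\kappa(z)$. With $\chi(t)=\E e^{itY}$, we therefore have
\begin{equation}\label{eq:char}
\E[e^{itY}M_z]=\chi(t)e^{it\kappa(z)}\qquad(t\in\mathbb R).
\end{equation}
Both sides are entire in $z$, so \eqref{eq:char} holds for all complex $z$.

Now $\E|M_z|=\exp\{v(\operatorname{Im}z)^2/2\}$. Choose $t>0$ with $\chi(t)\ne0$, and apply \eqref{eq:char} at $t$ and at $-t$. This gives
\[
|\operatorname{Im}\kappa(z)|\le C\big(1+(\operatorname{Im}z)^2\big).
\]
A harmonic function of at most quadratic growth is a polynomial of degree at most two. So $\kappa$ is such a polynomial, with real coefficients. Its imaginary part is bounded on the line $\operatorname{Im}z=1$, so it has no quadratic term. Since $\kappa(0)=0$,
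\[
\kappa(1)=\kappa'(0)=\E[YZ(h)]=\int\psi h,\qquad\text{where }\psi=\sum_k\E[YZ_k]\,e_k.
\]
The function $\psi$ lies in $L^2$ by Bessel's inequality.

Put $\sigma^2=\int\psi^2$. A Gaussian calculation gives $\E[e^{itZ(\psi)}M_1]=\exp\{it\int\psi h-t^2\sigma^2/2\}$. By \eqref{eq:char}, the variable
\[
e^{itY}-\chi(t)e^{t^2\sigma^2/2}e^{itZ(\psi)}
\]
is therefore orthogonal to $e^{Z(h)}$ for every finite combination $h$. These exponentials span a dense subspace of the square-integrable functions of $(Z_k)$. Since $Y$ is a function of $(Z_k)$, the variable vanishes almost surely.

Thus $e^{it(Y-Z(\psi))}$ is almost surely constant for each $t$. So $Y-Z(\psi)$ is constant, and it equals its mean, which is zero. Approximating $\psi$ in $L^2$ by finite sums shows that $Y_n-Z_n(\psi)\to0$ in probability along our subsequence. This is (d).

\medskip\noindent\emph{(d) implies (a).} It is enough to work along a subsequence on which \eqref{eq:linear} holds. Then $L_n\to\calN(0,\sigma^2)$. Fix $k<l$. By Lemma~\ref{lem:linear} and the monotonicity of $\eps_K$, both $\sigma_k$ and $\sigma_l$ lie in $[\sigma-\eps_k/\sqrt2,\sigma]$. Hence
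\[
d_1(\Lhat_k,\Lhat_l)\le\eps_k/\sqrt2+o_P(1).
\]
Since $\hat\eps_k\to\eps_k>0$, each constraint in \eqref{eq:Khat} holds with probability tending to one. So $\hat K\to\infty$ in probability. On the event $\hat K\ge k$, the definition of $\hat K$ gives $d_1(\Lhat_{\hat K},\Lhat_k)\le\hat\eps_k$. Therefore, for every fixed $k$,
\[
d_1\big(\Lhat_{\hat K},\calN(0,\sigma^2)\big)\le2\eps_k+o_P(1).
\]
Letting $k\to\infty$ proves consistency for $h=0$, together with the last assertion of the theorem.

By contiguity, the same convergence holds in $\Prob_{n,h}$-probability. Under $\Prob_{n,h}$, Le Cam's third lemma gives $Y_n\to\calN(\int\psi h,\sigma^2)$ in law. Hence $L_{n,h}\to\calN(0,\sigma^2)$, and (a) follows. \qed

\section{Proof of Theorem~\ref{thm:ci}}

We use the notation of Appendix~\ref{apx:oracle}. Since $\E\|N-np\|_2^2\le n$, the event $E_1=\{\|N-np\|_2\le\sqrt{n/\gamma}\}$ has probability at least $1-\gamma$. On $E_1$ there is a $\calG$-measurable $g\in\Gamma_n$ within $o(\sqrt n)$ of $np-N$. Put $A'=A^\circ[N'-N]$. By \eqref{eq:Nprime} and Lemma~\ref{lem:couple}, on $E_1$ we have
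\begin{equation}\label{eq:closeA}
\E^*|f(A[g+\Delta^*])-f(A')|=o_P(s_n).
\end{equation}

By \eqref{eq:oracle}, $A'$ has law $Q_{N'}$ given $\xi$, the labels and $N'$. Write
\[
\frac{f(A')-\E f(A)}{s_n}=\Phi_n(N')+R'.
\]
Theorem~\ref{thm:structure} and Lemma~\ref{lem:classes} give $\limsup_n\E[R'^2\mid\xi]\le\eps_K^2/2$. So the event $E_2=\{\E^*R'^2\le\eps_K^2/\gamma\}$ has probability at least $1-\gamma$ for large $n$.

Draw a further graph $A''$ from $Q_{N'}$, using fresh randomness, and put $Y''=(f(A'')-\E f(A))/s_n$. Given $\calG$, the variable $Y''$ has law exactly $L_n$. Also, $\E^*(Y''-\Phi_n(N'))^2\le\eps_K^2$ for large $n$. Since $\E^*\Phi_n(N')=0$,
\[
\frac{f(A')-\E^*f(A')}{s_n}-Y''=(R'-\E^*R')+\big(\Phi_n(N')-Y''\big).
\]
On $E_2$, the right side has conditional $L^2$ norm at most $2\eps_K/\sqrt\gamma$. By Chebyshev's inequality, it exceeds $2.5\,\eps_K/\gamma$ in size with conditional probability at most $0.64\gamma$.

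Combine this with \eqref{eq:closeA} and with $\hat t/s_n\to3\eps_K/\gamma$. On an event $E$ of probability at least $1-2\gamma-o(1)$, we obtain
\[
\Prob\Big(\big|f(A[g+\Delta^*])-\E^*f(A[g+\Delta^*])-s_nY''\big|>\hat t\ \Big|\ \calG\Big)\le\gamma .
\]
On $E$, the law $L_n$ therefore gives mass at most $\beta+\gamma$ to the half-line above $(q^+(g)+\hat t)/s_n$. The same holds for the half-line below $(q^-(g)-\hat t)/s_n$.

Let $x_n^+$ be the smallest $x$ with $L_n(x,\infty)\le\beta+\gamma$, and let $x_n^-$ be the largest $x$ with $L_n(-\infty,x)\le\beta+\gamma$. These numbers are deterministic. On $E$, the interval $I_n$ contains $[f(A)-s_nx_n^+,\,f(A)-s_nx_n^-]$. The probability that $I_n$ misses $\E f(A)$ is thus at most
\[
2(\beta+\gamma)+2\gamma+o(1)=\alpha+o(1).
\]

Under \eqref{eq:linear}, equation \eqref{eq:bootlinear} shows that the centered laws of $f(A[g+\Delta^*])/s_n$ converge to $\calN(0,\sigma_K^2)$ in $d_1$, in probability and uniformly over $g\in\Gamma_n$. Hence $q^\pm(g)/s_n\to\pm z_\beta\sigma_K$ uniformly. The bound on the length follows from $\sigma_K\le\sigma$, and the claims about $\eps_K$ are in Lemma~\ref{lem:classes}. \qed

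\section{Proof of Theorem~\ref{thm:fail}}

Here $\rho$ is constant. Let $M_0=(x_i^Tx_j)$, including the diagonal. We use two facts recorded by \citet[Lemmas 1 and 3]{LL19}, each valid with probability tending to one. First, $A-M_0$ has spectral norm $O(\sqrt{n\log n})$. Second, after an orthogonal transformation, $\max_i\|\hat x_i-x_i\|_2=O(n^{-1/2}\log n)$. In particular, all the inner products $\hat x_i^T\hat x_j$ lie in $[0,1]$.

Call $M$ a \emph{mean matrix} for a graph $H$ if $M$ has rank at most three and $\|H-M\|_{\cut}\le n^{8/5}$. For a small constant $c_0>0$, define two families of graphs, both closed under relabeling.
\begin{itemize}
\item $\calT$ contains the graphs having a mean matrix in which at least $9n/10$ rows are at $\ell^1$ distance at least $c_0n^{2/3}$ from every other row.
\item $\calT^*$ contains the graphs having a mean matrix with at least $n/5$ disjoint pairs of equal rows.
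\end{itemize}

\emph{The data lie in $\calT$.} With probability tending to one, $M_0$ is a mean matrix for $A$. With probability tending to one we also have, for all $a\ne0$,
\[
\sum_w|a^Tx_w|\ge\sum_w(a^Tx_w)^2/\|a\|_2\ge cn\|a\|_2.
\]
Rows $u$ and $v$ of $M_0$ are then at distance at least $cn\|x_u-x_v\|_2$. The number of pairs with $\|x_u-x_v\|_2\le c'n^{-1/3}$ has mean at most $Cc'^3n$ and variance $O(n)$. Taking $c'$ and $c_0$ small gives $\Prob(A\in\calT)\to1$.

\emph{The replicates lie in $\calT^*$.} The number of indices that occur at least twice among $u_1,\dots,u_n$ is $(1-2/e+o_P(1))n$, and $1-2/e>1/5$. For the bootstrap of \citet{LL19}, Hoeffding's inequality and a union bound show that $(\hat x_{u_i}^T\hat x_{u_j})$ is a mean matrix for $A^*$, with probability tending to one.

For the empirical graphon, use $M^*=(x_{u_i}^Tx_{u_j})$. The norm $\|A^*-M^*\|_{\cut}$ is at most the spectral norm of $A-M_0$ times the sum of the squared multiplicities of the indices. That sum is $O_P(n)$. In both cases, therefore, $\Prob(A^*\in\calT^*)\to1$.

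\emph{The two families are far apart.} A matrix $B$ of rank $k$ satisfies $\|B\|_1\le k\|B\|_{\cut}$. To see this, take an Auerbach basis of its row space for the $\ell^1$ norm. By the Hahn--Banach theorem, the dual functionals extend to vectors $y_1,\dots,y_k$ with entries in $[-1,1]$. Each row $b$ then satisfies $\|b\|_1\le\sum_l|b^Ty_l|$, and we sum over the rows.

Let $H\in\calT$ and $H^*\in\calT^*$, with mean matrices $M$ and $M^*$ as in the definitions. At least $n/10$ of the pairs $\{u,v\}$ of equal rows of $M^*$ index rows of $M$ that are $c_0n^{2/3}$ apart. Hence $\|M-M^*\|_1\ge c_0n^{5/3}/10$. Since $M-M^*$ has rank at most six,
\[
\|H-H^*\|_1\ge\|H-H^*\|_{\cut}\ge c_0n^{5/3}/60-2n^{8/5}.
\]
This holds for every relabeling, so $\delta(H,H^*)\ge cn^{5/3}$ for large $n$.

\emph{The statistic.} Let $e(H)$ be the number of edges of $H$ minus the expected number of edges of $A$. Let $\delta^*(H)$ be the $\delta$-distance from $H$ to $\calT^*$, and define
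\[
f(H)=\max\big\{-\delta^*(H),\ \min\{e(H),\delta^*(H)\}\big\}.
\]
This is a Lipschitz statistic, and it vanishes on $\calT^*$. Thus $\Prob(f(A^*)=0)\to1$.

On the other hand, $e(A)=O_P(n^{3/2})$, while $\delta^*(A)\ge cn^{5/3}$ with probability tending to one. So $f(A)=e(A)$ with probability tending to one. Since $|f|\le|e|$ and $e(A)/s_n$ is bounded in $L^2$, we also have $\E f(A)=o(s_n)$. The H\'ajek projection of the edge count gives $e(A)/s_n=Z_n(D-1)+o_P(1)$. Hence \eqref{eq:linear} holds with $\psi=D-1$, which is not zero in this model. \qed

\end{document}
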